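\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\cB{{\mathcal B}}
\newcommand\cV{{\mathcal V}}
\newcommand\cW{{\mathcal W}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\supp{supp}

\begin{document}

\title[Irredundant and irreducible decompositions]{Irredundant and irreducible decompositions of binomial submodules}
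\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Neill, extending work of Kahle and Miller, expressed each binomial submodule of a tightly graded module as the intersection of the coprincipal components at all of its essential witnesses. We determine exactly which sets of components suffice, in terms of one explicit matrix per associated prime. The same matrices select witnesses that give a binoccular decomposition and an irreducible decomposition, the latter with the least possible number of components. We also construct soccular decompositions of congruences on monoid modules with any number of nil elements. Finally, we prove that over every field, and already in a fixed number of variables, it is undecidable whether a binomial ideal is an intersection of irreducible binomial ideals.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\kk$ be a field and $Q$ a finitely generated commutative monoid. In a $\kk[Q]$-module whose graded pieces have dimension at most one, a \emph{binomial submodule} is a submodule generated by elements with at most two homogeneous terms. The basic examples are binomial ideals, which have binomial primary decompositions when $\kk$ is algebraically closed \cite{ES}. Over an arbitrary field, Kahle and Miller \cite[Theorem~13.3]{KM} write a binomial ideal as an intersection of \emph{coprincipal components}, one at each \emph{essential witness}. O'Neill extended this theorem to binomial submodules \cite[Theorem~7.4]{O}. He also proved a counterpart for congruences on monoid modules whose quotient has at most one nil \cite[Theorem~4.5 and Corollary~4.6]{O}.

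These decompositions can be highly redundant. For cellular ideals, Kahle and Miller reduce to a smaller set of \emph{character witnesses}, and they suggest in \cite[Section~1]{KM} that the reduction should extend to all binomial ideals. Redundancy for monoid congruences is treated in \cite{O2}, but the witnesses needed for an ideal differ from those needed for its congruence.

The components can also be reducible. For ideals and monoid congruences, Kahle, Miller and O'Neill \cite{KMO} enlarge them to \emph{soccular} congruences, to \emph{binoccular} ideals, and finally to irreducible ideals, which need not be binomial. They also show that $\<x^2y - xy^2, x^3, y^3\>$ is not an intersection of irreducible binomial ideals, answering \cite[Problem~7.5]{ES}. Three problems emerge from this work. The second is \cite[Problem~8.5]{O}, and the third arises from \cite[Section~6]{KMO}.

\begin{prob}\label{pr:which}
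Determine which sets of coprincipal components decompose a given binomial submodule.
\end{prob}

\begin{prob}\label{pr:soccular}
Construct the decompositions of \cite{KMO} for modules.
\end{prob}

\begin{prob}\label{pr:decide}
Decide which binomial ideals are intersections of irreducible binomial ideals.
\end{prob}

The first part of this paper (Sections~\ref{s:classes}--\ref{s:soccular}) solves Problems~\ref{pr:which} and~\ref{pr:soccular}. To a binomial submodule $N \subset M$ and a prime $\pp$ we attach a \emph{witness matrix} (Definition~\ref{d:matrix}), whose kernel is the socle of $M/N$ at $\pp$. A set of components decomposes $N$ if and only if certain columns of these matrices are linearly independent (Theorem~\ref{t:criterion}). Consequently, if $\mu$ is the sum of the dimensions of the kernels, then at most $\mu$ of the essential witnesses are needed, even after the components are enlarged to binoccular ones. The same witnesses give an irreducible decomposition with exactly $\mu$ components, which is the minimum (Theorem~\ref{t:main}). We also extend the reduction to character witnesses beyond the cellular case (Corollary~\ref{c:extremal}). The criterion and these reductions sharpen \cite{KM,KMO} already for ideals. For congruences, we make the components soccular and remove the hypothesis on nils (Theorem~\ref{t:soccular}).

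The second part (Sections~\ref{s:encoding}--\ref{s:undecidable}) shows that Problem~\ref{pr:decide} has no algorithmic solution. From a system of Diophantine equations we construct an ideal, generated by monomials and differences of monomials, that is an intersection of irreducible binomial ideals if and only if the system is solvable (Theorem~\ref{t:diophantine}). The construction does not depend on the field, and it gives undecidability in a fixed polynomial ring (Corollary~\ref{c:undecidable}). Thus the components of a binomial ideal can always be made binomial, and can always be made irreducible, but no algorithm determines whether they can be made both. Boege, Hofer and Kahle \cite{BHK} recently used Hilbert's tenth problem to show that trinomial containment in polynomial ideals is undecidable. Their reduction also stores integers in exponents, but it concerns a different problem and is not used here.

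\subsection*{Notation}

The field $\kk$ is arbitrary, and $R = \kk[Q]$ has monomials $x^q$. A \emph{$Q$-module} is a set with an action of $Q$. We write $M$ for a finitely generated $R$-module that is \emph{finely graded} by a $Q$-module $T$, meaning $M = \bigoplus_{t \in T} M_t$ with $\dim_\kk M_t \le 1$ and $x^q M_t \subset M_{q \cdot t}$. This includes the tightly graded modules of \cite{O}. We write $N \subsetneq M$ for a binomial submodule, and $X = M/N$.

An ideal $P \subset Q$, possibly empty, is \emph{prime} if $Q \setminus P$ is a submonoid. A subscript $P$ indicates that $Q \setminus P$ has been inverted. The group of units of $Q_P$ is $G_P$, and $\mm_P \subset R_P$ is the ideal generated by the $x^p$ with $p \in P$, so that $R_P = \kk[G_P] \oplus \mm_P$. For standard commutative algebra we refer to \cite{Eis}.

\section{Classes of monomials and their mesoprimes}\label{s:classes}

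This section organizes the monomials of $X_P$ into a partially ordered set of classes and compares their annihilators. The constructions are versions of those in \cite{KM,O}, and we prove everything that is needed later.

A \emph{monomial} of $M$ is a nonzero homogeneous element. The monomials of a quotient of $M$ are the nonzero images of these, and after localizing at $P$ we also allow multiplication by $x^g$ for $g \in G_P$. A \emph{binomial} is a sum of at most two monomials. The following criterion goes back to \cite[Section~1]{ES}.

\begin{lemma}\label{l:independent}
A submodule $L \subset M$ is binomial if and only if pairwise nonproportional monomials of $M/L$ are always linearly independent. Moreover, $X_P$ is the direct sum of the lines spanned by its monomials, and any submodule of $X_P$ generated by binomials has binomial preimage in $M$.
\end{lemma}

\begin{proof}
If $L$ is binomial, then it is spanned over $\kk$ by binomials. Join two degrees by an edge when they occur in a common binomial of $L$. Then $M/L$ is a direct sum indexed by the connected components of this graph, and each summand has dimension at most one. Conversely, assume independence, and group the terms of an element of $L$ according to the subspace their images span in $M/L$. Each group sums to an element of $L$. On the span of one group, the map to $M/L$ has rank at most one, so its kernel is spanned by binomials.

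Independence in $X_P$ follows from independence in $X$ by clearing denominators. The graph argument then applies to quotients of $X_P$, which gives the last claim.
\end{proof}

Each $\mm_P^n X_P$ is a sum of monomial lines, and hence so is $X_P^\infty = \bigcap_n \mm_P^n X_P$. By the Krull intersection theorem,
\begin{equation}\label{eq:krull}
(1 - \varepsilon)X_P^\infty = 0 \quad \text{for some } \varepsilon \in \mm_P.
\end{equation}

\begin{defn}\label{d:class}
Let $P \subset Q$ be prime.
\begin{enumerate}
\item
A \emph{$P$-class} of $X$ is a $G_P$-orbit $c$ of monomial lines of $X_P$ outside of $X_P^\infty$. Let $X_c$ be the sum of these lines, and choose a monomial $m_c \in X_c$. We write $\pi_c : X_P \to X_c$ for the projection in the decomposition $X_P = X_P^\infty \oplus \bigoplus_c X_c$ of $\kk[G_P]$-modules.

\item
The stabilizer $K_c \subset G_P$ of the line $\kk m_c$ acts on it by a character $\rho_c$. Thus $X_c \cong \kk[G_P]/I_c$, where $I_c = \<x^g - \rho_c(g) : g \in K_c\>$. The \emph{mesoprime at $c$} is the preimage of $I_c + \mm_P$ in $R$.

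\item
Write $c \preceq d$ if $x^q m_c$ is a nonzero element of $X_d$ for some $q \in Q_P$. In this case $K_c \subset K_d$ and $I_c \subset I_d$.

\item
A $P$-class is an \emph{essential witness} if it is minimal in $\{c : \pi_c(\xi) \ne 0\}$ for some $\xi \in X_P$ with $\mm_P \xi = 0$; compare \cite[Definition~6.5]{O}.
\end{enumerate}
A \emph{class} is a $P$-class for some $P$, with $P$ regarded as part of the data.
\end{defn}

\begin{remark}\label{r:depth}
The \emph{depth} of $c$ is the largest $n$ with $X_c \subset \mm_P^n X_P$. If a monomial of $\mm_P$ carries $m_c$ to a nonzero element of $X_d$, then $d$ has greater depth than $c$. Hence $\preceq$ is a partial order. There are finitely many classes of each depth, because $\mm_P^n X_P/\mm_P^{n+1}X_P$ is finitely generated over $\kk[G_P]$.
\end{remark}

\begin{defn}\label{d:porder}
A prime $\pp \subset R$, with residue field $\kappa(\pp)$, determines the monoid prime $P = \{q : x^q \in \pp\}$ and a prime $\qq \subset \kk[G_P]$ with $\pp R_P = \qq \oplus \mm_P$. The letters $P$ and $\qq$ have this meaning whenever $\pp$ is given.
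\begin{enumerate}
\item
Let $C(\pp)$ be the set of $P$-classes $c$ such that $\qq$ is a minimal prime of $I_c$.

\item
Write $c \preceq_\pp d$ if $c, d \in C(\pp)$, $c \preceq d$, and the index $[K_d : K_c]$ is finite and nonzero in $\kk$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{l:mesoprime}
Let $\pp \subset R$ be prime, and let $c \preceq d$ be $P$-classes.
\begin{enumerate}
\item
The socle of $(\kk[G_P]/I_c)_\qq$ has dimension one over $\kappa(\pp)$ if $c \in C(\pp)$, and is zero otherwise.

\item
Suppose $c \in C(\pp)$. The surjection $(\kk[G_P]/I_c)_\qq \to (\kk[G_P]/I_d)_\qq$ is an isomorphism if $c \preceq_\pp d$, and it kills the socle otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G_P$ as a quotient of $\ZZ^n$, and put the preimage of $K_c$ in Smith normal form. This presents $A = \kk[G_P]/I_c$ as a Laurent polynomial ring modulo a regular sequence $y_1^{n_1} - \lambda_1, \ldots, y_r^{n_r} - \lambda_r$. So $A$ is Gorenstein and has no embedded primes, which proves~(1).

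For (2), every nonzero ideal of $A_\qq$ contains the socle, so it suffices to show that $I_dA_\qq = 0$ exactly when $c \preceq_\pp d$. Both conditions fail if $I_d \not\subset \qq$. Assume $I_d \subset \qq$, so that $d \in C(\pp)$, and let $H = K_d/K_c$. The map $g \mapsto x^g/\rho_d(g)$ makes $A$ a free $\kk[H]$-module, with a basis of coset representatives for $K_d$ in $G_P$. The augmentation ideal $\mathfrak a \subset \kk[H]$ generates $I_dA$, and $\kk[H]_{\mathfrak a} \to A_\qq$ is faithfully flat. By Nakayama's lemma, $I_dA_\qq = 0$ if and only if $\mathfrak a/\mathfrak a^2 \cong H \otimes_\ZZ \kk$ vanishes. This happens exactly when $H$ is finite and its order is nonzero in $\kk$.
\end{proof}

\section{Coprincipal, binoccular and irreducible components}\label{s:components}

Each class cogenerates a chain of submodules, which we construct in this section. The smallest is given by the formula of Kahle and Miller for coprincipal components. The larger ones are modeled on the binoccular and irreducible closures of \cite[Sections~5 and~7]{KMO}. We state the definition of mesoprimary in algebraic terms, as in \cite[Definition~3.1]{MO}.

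\begin{defn}\label{d:mesoprimary}
A binomial submodule $L \subsetneq M$ is
\begin{itemize}
\item
\emph{$P$-mesoprimary} if $M/L$ embeds in $(M/L)_P$, a power of $\mm_P$ kills $(M/L)_P$, and all monomials of $(M/L)_P$ have the same annihilator in $\kk[G_P]$;

\item
\emph{coprincipal} if, in addition, $M/L$ has a greatest $P$-class, its \emph{cogenerator};

\item
\emph{binoccular} if, in addition, every binomial of $(M/L)_P$ killed by $\mm_P$ lies in the span of the cogenerator.
\end{itemize}
A proper submodule is \emph{irreducible} if it is not the intersection of two strictly larger submodules, binomial or not.
\end{defn}

\begin{defn}\label{d:components}
For a $P$-class $w$, and for each prime $\pp$ with $w \in C(\pp)$, define the following submodules of $X_P$:
\begin{align*}
\wt W_w &= I_wX_P + X_P^\infty + \textstyle\sum_{c \not\preceq w} X_c, \\
\wt E_w &= \{\xi : \pi_w(r\xi) = 0 \text{ for all } r \in R_P\}, \\
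\wt B_w &= \text{the span of the binomials in } \wt E_w, \\
\wt E_{w,\pp} &= \{\xi : \pi_w(r\xi) \text{ vanishes in } (X_w)_\qq \text{ for all } r \in R_P\}.
\end{align*}
The preimages $W_w$, $B_w$ and $E_{w,\pp}$ in $M$ of $\wt W_w$, $\wt B_w$ and $\wt E_{w,\pp}$ are the \emph{coprincipal}, \emph{binoccular} and \emph{irreducible components} of $N$ at $w$.
\end{defn}

\begin{prop}\label{p:components}
We have $N \subset W_w \subset B_w \subset E_{w,\pp}$, and the following hold.
\begin{enumerate}
\item
Both $W_w$ and $B_w$ are coprincipal. Their cogenerator is the image of $w$, and their mesoprime is the mesoprime of $X$ at $w$.

\item
The submodule $B_w$ is binoccular, and $\wt B_w$ is the largest binomial submodule of $X_P$ that contains $\wt W_w$ and meets $X_w$ in zero.

\item
The submodule $E_{w,\pp}$ is irreducible and $\pp$-primary.
\end{enumerate}
\end{prop}

\begin{proof}
The submodule $\wt W_w$ is spanned by binomials and killed by $\pi_w$, which gives the containments. Let $U$ be $\wt W_w$ or $\wt B_w$. Its preimage in $M$ is binomial by Lemma~\ref{l:independent}. A monomial in a class $c \preceq w$ has a nonzero monomial multiple in $X_w$, and $U \cap X_w = 0$, so its annihilator in $\kk[G_P]$ modulo $U$ is exactly $I_w$. All other monomials lie in $U$. In particular $\mm_P^nX_P \subset U$ when $n$ exceeds the depth of $w$. This proves~(1).

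Suppose $\beta$ is a binomial with $\mm_P\beta \subset \wt B_w$, and consider the binomial $\beta' = \beta - \pi_w(\beta)$. Since $\mm_PX_w \subset \wt W_w$, the map $\pi_w$ kills $\mm_P\beta'$. It also kills $\kk[G_P]\beta'$. Hence $\beta' \in \wt B_w$, and $B_w$ is binoccular.

Now let $U \supset \wt W_w$ be any binomial submodule with $U \cap X_w = 0$, and suppose a binomial $\beta \in U$ has $\pi_w(\beta) \ne 0$. Then $\beta = m + m'$ for monomials $m \in X_w$ and $m' \notin X_w$. As $m' \notin U$, its class strictly precedes $w$, so $x^pm'$ is a nonzero element of $X_w$ for some $p \in P$. But $x^pm \in \wt W_w$ forces $x^pm' \in U$, a contradiction. Thus $\pi_w(U) = 0$ and $U \subset \wt B_w$, proving~(2).

For (3), take $n$ greater than the depth of $w$, and define
$$\theta : X_P \to H = \Hom_{\kk[G_P]}\big(R_P/\mm_P^n, (X_w)_\qq\big), \qquad \theta(\xi)(r) = \pi_w(r\xi).$$
This map is nonzero and embeds $M/E_{w,\pp}$ in $H$. Powers of $\qq$ and $\mm_P$ kill $H$, and elements of $\kk[G_P] \setminus \qq$ act invertibly. So $H$ is an $R_\pp$-module killed by a power of $\pp$. Its socle is $\Hom_{\kk[G_P]}(\kk[G_P]/\qq, (X_w)_\qq)$, which is isomorphic to $\kappa(\pp)$ by Lemma~\ref{l:mesoprime}. Every nonzero $R$-submodule of $H$ meets the socle, and any two nonzero $R$-submodules of $\kappa(\pp)$ meet each other. This proves~(3).
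\end{proof}

\begin{remark}\label{r:compare}
The components in \cite[Definition~7.1]{O} may contain binomials outside of $W_w$; see \cite[Example~7.2]{O}. By Proposition~\ref{p:components}(2), every binomial enlargement of $W_w$ in whose localized quotient $X_w$ survives intact lies in $B_w$. Theorem~\ref{t:main} therefore holds for all such enlargements.
\end{remark}

\section{Irredundant decomposition of binomial submodules}\label{s:irredundant}

We now determine which sets of components decompose $N$. As in \cite[Lemma~5.6]{KMO}, an intersection can be tested on the socles $\soc_\pp(X) = (0 :_{X_\pp} \pp)$. The main step is to give these socles coordinates indexed by classes (Proposition~\ref{p:socle}), in such a way that each $W_w$ and each $E_{w,\pp}$ retains a prescribed set of coordinates.

\begin{defn}\label{d:matrix}
Let $\pp \subset R$ be prime, and let $p_1, \ldots, p_r$ generate the ideal $P$. The \emph{witness matrix} $A_\pp$ has a column for each $c \in C(\pp)$, and a row for each pair $(i,d)$ with $1 \le i \le r$ and $d \in C(\pp)$. If
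$$c \preceq_\pp d \quad \text{and} \quad x^{p_i}m_c = \lambda x^g m_d \quad (\lambda \in \kk^*,\ g \in G_P),$$
then the corresponding entry is the image of $\lambda x^g$ in $\kappa(\pp)$. All other entries are zero. The matrix acts on finitely supported vectors, and we set $\mu(\pp) = \dim \ker A_\pp$.
\end{defn}

The entries are well defined because $I_d \subset \qq$. Although $A_\pp$ may be infinite, each column has at most $r$ nonzero entries. For $c \in C(\pp)$, choose $\gamma_c \in \kk[G_P]_\qq$ generating the socle of $(\kk[G_P]/I_c)_\qq$, in such a way that $\gamma_c$ depends only on the ideal $(I_c)_\qq$.

\begin{prop}\label{p:socle}
The equations $\pi_c(\xi) = a_c\gamma_cm_c$ define an isomorphism $\xi \mapsto (a_c)$ from $\soc_\pp(X)$ to $\ker A_\pp$. In particular, $\mu(\pp)$ is finite, and it is nonzero exactly when $\pp$ is associated to $X$.
\end{prop}

\begin{proof}
The map $X_P \to X_P/X_P^\infty$ restricts to an isomorphism between the submodules killed by $\mm_P$. Indeed, take $\varepsilon$ as in~\eqref{eq:krull}. An element $\xi \in X_P^\infty$ killed by $\mm_P$ satisfies $\xi = \varepsilon\xi = 0$. Conversely, if $\mm_P\xi \subset X_P^\infty$, then $(1 - \varepsilon)\xi$ is killed by $\mm_P$ and is congruent to $\xi$.

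Since $R_P/\pp R_P = \kk[G_P]/\qq$, it follows that $\soc_\pp(X)$ is the set of elements of $(X_P/X_P^\infty)_\qq = \bigoplus_c (X_c)_\qq$ killed by both $\qq$ and $\mm_P$. By Lemma~\ref{l:mesoprime}(1), the elements killed by $\qq$ are the finite sums $\sum_{c \in C(\pp)} a_c\gamma_cm_c$ with $a_c \in \kappa(\pp)$. If $x^{p_i}m_c = \lambda x^gm_d$, then by Lemma~\ref{l:mesoprime}(2) the element $x^{p_i}\gamma_cm_c$ equals $\lambda x^g\gamma_dm_d$ when $c \preceq_\pp d$, and equals zero otherwise. So such a sum is killed by $\mm_P$ exactly when $(a_c) \in \ker A_\pp$.
\end{proof}

\begin{defn}\label{d:sufficient}
A set $\Omega \subset C(\pp)$ is \emph{sufficient} if the columns of $A_\pp$ outside of $\Omega$ are linearly independent. A minimal sufficient set is a \emph{witness basis} at $\pp$.
\end{defn}

Equivalently, $\Omega$ is sufficient if the coordinates $a_c$ for $c \in \Omega$ span the dual space of $\ker A_\pp$. The witness bases are thus the bases of a matroid of rank $\mu(\pp)$. If $\pp$ is not associated to $X$, then every set is sufficient.

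\begin{thm}\label{t:criterion}
Let $N \subsetneq M$ be a binomial submodule.
\begin{enumerate}
\item
A finite set $\cW$ of classes satisfies $N = \bigcap_{w \in \cW} W_w$ if and only if
$$\{c \in C(\pp) : c \preceq_\pp w \text{ for some } w \in \cW\}$$
is sufficient for every $\pp$.

\item
A finite set $\cV$ of pairs $(w,\pp)$ with $w \in C(\pp)$ satisfies $N = \bigcap_{(w,\pp) \in \cV} E_{w,\pp}$ if and only if $\{w : (w,\pp) \in \cV\}$ is sufficient for every $\pp$. This decomposition is irredundant if and only if each of these sets is a witness basis.
\end{enumerate}
\end{thm}

\begin{proof}
Every nonzero submodule of $X$ has nonzero socle at some prime. Hence finitely many submodules $L_j \supset N$ intersect in $N$ if and only if
$$\soc_\pp(X) \to \textstyle\bigoplus_j \soc_\pp(M/L_j)$$
is injective for all $\pp$. Take $\xi \in \soc_\pp(X)$, with coordinates $(a_c)$.

If $w$ is a $P'$-class with $P' \ne P$, then $\soc_\pp(M/W_w) = 0$, since either a monomial in $\pp$ acts injectively on $M/W_w$ or a monomial outside of $\pp$ acts nilpotently. If $w$ is a $P$-class, then
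$$(M/W_w)_P = \textstyle\bigoplus_{c \preceq w} X_c/I_wX_c,$$
and each summand is isomorphic to $\kk[G_P]/I_w$. By Lemma~\ref{l:mesoprime}(2), $\xi$ maps to zero if and only if $a_c = 0$ for all $c \preceq_\pp w$. Proposition~\ref{p:socle} now gives~(1).

For $\pp' \ne \pp$ we have $\soc_\pp(M/E_{w,\pp'}) = 0$ by Proposition~\ref{p:components}(3). Since $\mm_P\xi = 0$, the image of $\xi$ in $\soc_\pp(M/E_{w,\pp})$ vanishes if and only if $a_w = 0$. This gives the first claim in~(2), and the second follows from the first.
\end{proof}

\begin{defn}\label{d:leading}
Choose a total order on $C(\pp)$ extending $\preceq$. A class $w \in C(\pp)$ is a \emph{leading witness} at $\pp$ if its column in $A_\pp$ is a linear combination, possibly empty, of later columns. Let $\Lambda(\pp)$ be the set of leading witnesses at $\pp$.
\end{defn}

The next theorem is our strengthening of \cite[Theorem~7.4]{O}.

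\begin{thm}\label{t:main}
Let $N \subsetneq M$ be a binomial submodule. For each associated prime $\pp$ of $M/N$, the set $\Lambda(\pp)$ consists of exactly $\mu(\pp)$ essential witnesses, and
$$N = \bigcap_\pp \bigcap_{w \in \Lambda(\pp)} W_w = \bigcap_\pp \bigcap_{w \in \Lambda(\pp)} B_w = \bigcap_\pp \bigcap_{w \in \Lambda(\pp)} E_{w,\pp}.$$
The components are coprincipal, binoccular and irreducible, respectively. No irreducible decomposition of $N$ has fewer than the $\mu = \sum_\pp \mu(\pp)$ components used here.
\end{thm}

\begin{proof}
The leading witnesses are the positions of the first nonzero coordinates of the nonzero vectors in $\ker A_\pp$. By Gaussian elimination there are $\mu(\pp)$ of them, and no nonzero vector of the kernel vanishes at all of them. So $\Lambda(\pp)$ is a witness basis, and the last intersection equals $N$ by Theorem~\ref{t:criterion}(2). The other two equal $N$ by the containments in Proposition~\ref{p:components}.

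Let $w$ be $\preceq$-minimal in the support of some $(a_c) \in \ker A_\pp$, as every leading witness is. Clearing denominators in the corresponding socle element gives $\xi \in X_P$ with $\pp\xi = 0$. After multiplying by a further element of $\kk[G_P] \setminus \qq$, we may assume that each $\pi_c(\xi)$ that vanishes at $\qq$ is zero. Then $\pi_c(\xi) \ne 0$ exactly on the support of $(a_c)$, so $w$ is essential.

Finally, the quotient by an irreducible submodule has one-dimensional socle at one prime and zero socle at all others. The injectivity used in the proof of Theorem~\ref{t:criterion} thus forces every irreducible decomposition to have at least $\mu(\pp)$ components primary to $\pp$.
\end{proof}

\begin{example}\label{e:gap}
Let $n \ge 3$ and $Q = \NN^{n-1}$. Give $M$ the monomial basis $e_1, \ldots, e_n, f$, where $x_ie_i = x_ie_{i+1} = f$ and all other products of a variable and a basis element vanish. Take $N = 0$. The only associated prime is $\pp = \<x_1, \ldots, x_{n-1}\>$, and $\ker A_\pp$ is spanned by $f$ and $\sum_j (-1)^je_j$. All $n+1$ classes are essential witnesses, so \cite[Theorem~7.4]{O} uses $n+1$ components. Theorem~\ref{t:main} uses two, and Theorem~\ref{t:criterion}(1) detects that $W_f$ alone suffices.

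At the other extreme, the coprincipal components of a monomial ideal in a polynomial ring are irreducible. So the bound $\mu$ on the number of coprincipal components cannot be lowered in general.
\end{example}

Leading witnesses depend on a choice of order. There is also a reduction that involves no choices.

\begin{defn}\label{d:extremal}
A class is \emph{$\pp$-essential} if it is $\preceq$-minimal in the support of a vector in $\ker A_\pp$. It is \emph{extremal} if, for some $\pp$, it is $\preceq_\pp$-maximal among the $\pp$-essential classes. The submodule $N$ is \emph{cellular} if each $x^q$ acts injectively or nilpotently on $X$.
\end{defn}

\begin{cor}\label{c:extremal}
Every binomial submodule $N \subsetneq M$ is the intersection of the components $W_w$ at its extremal classes. If $N$ is cellular, then a finite set $\cW$ satisfies $N = \bigcap_{w \in \cW} W_w$ if and only if it contains every extremal class.
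\end{cor}

\begin{proof}
The $\pp$-essential classes form a finite set containing $\Lambda(\pp)$, so Theorem~\ref{t:criterion}(1) gives the first claim. Suppose $N$ is cellular and $\pp$ is associated to $X$. Then $\mm_P$ acts nilpotently on $X_P$, so $C(\pp)$ is finite by Remark~\ref{r:depth}. A $\preceq_\pp$-maximal element of $C(\pp)$ has zero column in $A_\pp$, so it is $\pp$-essential and lies in every sufficient set. These maximal elements are therefore the extremal classes arising from $\pp$, and Theorem~\ref{t:criterion}(1) forces each of them into $\cW$.
\end{proof}

\begin{remark}\label{r:character}
Suppose $N$ is cellular, and let $P$ consist of the elements acting nilpotently. By Lemma~\ref{l:mesoprime}, the extremal classes are the $P$-classes $w$ with $I_w \ne \bigcap_{d \succ w} I_d$. This is the condition behind the character witnesses of \cite[Section~16]{KM}, so Corollary~\ref{c:extremal} extends their reduction to arbitrary binomial submodules.
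\end{remark}

\section{Soccular decomposition of monoid modules}\label{s:soccular}

This section treats congruences. Let $\sim$ be a congruence on a finitely generated $Q$-module $T$, and write $\ol T = T/\mathord\sim$. We use the description of soccular closure in \cite[Corollary~3.15]{KMO} as the definition of the components, and we separate elements as in the proof of \cite[Theorem~4.5]{O}. Allowing nils to index components at $P = \emptyset$ removes the restriction on their number.

Recall that a \emph{nil} is an element fixed by all of $Q$, and that $q$ acts \emph{nilpotently} if its iterates eventually send each element to a nil. Following \cite[Definition~3.3]{O}, a congruence is \emph{mesoprimary} if each $q$ acts injectively or nilpotently on the quotient, and two injectively acting elements that agree at a non-nil element agree everywhere.

\begin{defn}\label{d:soccular}
Let $P \subset Q$ be prime, and let $P_P = Q_P \setminus G_P$.
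\begin{enumerate}
\item
An element $w \in \ol T_P$ is \emph{key} if $w \notin P_P \cdot w$ and some $w' \ne w$ satisfies $p \cdot w' = p \cdot w$ for all $p \in P$.

\item
For $a \in \ol T_P$, let $(w : a) = \{q \in Q_P : q \cdot a = w\}$. Write $a \approx_w b$ if $(w : a) = (w : b)$. The same symbol denotes the pullback of this relation to $T$.

\item
A mesoprimary congruence, with $P$ acting nilpotently and $Q \setminus P$ injectively, is \emph{soccular} if its localized quotient has a $G_P$-orbit with the following property: whenever two distinct elements are identified by every $p \in P$, each of them is nil or lies in that orbit.
\end{enumerate}
\end{defn}

Key elements that are not nil are key witnesses in the sense of \cite[Definition~3.5]{O}, and a nil can be key only for $P = \emptyset$.

\begin{thm}\label{t:soccular}
The relations $\approx_w$, for $w$ a key element, form a finite set of soccular congruences whose common refinement is $\sim$. Modulo $\approx_w$, every non-nil element has the same stabilizer in $G_P$ as $w$ has in $\ol T_P$.
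\end{thm}

\begin{proof}
Let $X$ be the $R$-module with basis $\ol T$, and let $w \in \ol T_P$ be key. By~\eqref{eq:krull}, the condition $w \notin P_P \cdot w$ implies $w \notin X_P^\infty$. The difference $w - w'$ lies in the finitely generated $\kk[G_P]$-module $(0 :_{X_P} \mm_P)$, so key elements form finitely many $G_P$-orbits. Finiteness follows, since $\approx_w$ depends only on the orbit of $w$ and $Q$ has finitely many primes.

The set $(w : q \cdot a)$ is determined by $q$ and $(w : a)$, so $\approx_w$ is a congruence, and $Q \setminus P$ acts injectively on the quotient. The elements $a$ with $(w : a) = \emptyset$, if there are any, form a nil class. Since $w \notin X_P^\infty$, a large multiple of any $p \in P$ sends everything into this class. If $(w : a) \ne \emptyset$ and $g \in G_P$, then $g \cdot a \approx_w a$ if and only if $g \cdot w = w$. Thus $\approx_w$ is mesoprimary, with the stated stabilizers.

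Suppose $a \not\approx_w b$, but $p \cdot a \approx_w p \cdot b$ for all $p \in P$. Then $(w : a)$ and $(w : b)$ contain the same nonunits, so one of them, say $(w : a)$, contains a unit. Hence $a \in G_P \cdot w$. Since $w \notin P_P \cdot w$, neither set contains a nonunit, so $b \in G_P \cdot w$ or $(w : b) = \emptyset$. This shows that $\approx_w$ is soccular.

Finally, take $a \ne b$ in $\ol T$, and choose $P$ minimal among the primes for which $a \ne b$ in $\ol T_P$. (The prime of all nonunits is one such.) Inverting any $p \in P$ amounts to localizing at a smaller prime, so some multiple of $p$ identifies $a$ and $b$ in $\ol T_P$. Since $P$ is finitely generated, there is $q \in Q$ such that $w = q \cdot a$ and $w' = q \cdot b$ are distinct in $\ol T_P$ but are identified by every $p \in P$. If $w = u \cdot w$ and $w' = v \cdot w'$ with $u, v \in P_P$, then
$$w = u \cdot w' = u \cdot v \cdot w' = v \cdot w = w',$$
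which is false. So one of the two, say $w$, is key. Then $q$ lies in $(w : a)$ but not in $(w : b)$, so $\approx_w$ separates $a$ and $b$.
\end{proof}

\section{Binomial ideals from Diophantine equations}\label{s:encoding}

For the rest of the paper we work with ideals in polynomial rings. A \emph{binomial irreducible decomposition} is an expression of an ideal as a finite intersection of ideals that are both binomial and irreducible. In this section we attach an ideal to a system of equations, and we reduce the existence of such a decomposition to the existence of a single component (Proposition~\ref{p:onecomponent}).

\begin{defn}\label{d:system}
A \emph{system} $\Sigma$ is a nonempty finite list of equations in unknowns $a_1, \ldots, a_n$, all of which occur, of the following two kinds:
\begin{itemize}
\item
\emph{linear equations} $\sum_i \alpha_ia_i = \sum_i \beta_ia_i$, where $\alpha, \beta \in \NN^n$ are nonzero and have disjoint supports;

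\item
\emph{product equations} $a_k = (1 + a_i)a_j$.
\end{itemize}
It is \emph{solvable} if it has a solution in positive integers.
\end{defn}

\begin{lemma}\label{l:dprm}
Let $D$ be a computably enumerable set of positive integers. There are systems $\Sigma_d$ for $d \ge 1$, identical except for one coefficient that equals $d$, such that $\Sigma_d$ is solvable if and only if $d \in D$.
\end{lemma}

\begin{proof}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Davis}, there is an integer polynomial $F$ such that $d \in D$ if and only if $F(d, y_1, \ldots, y_m)$ has a zero in positive integers. Write $F = F_1 - F_2$, where $F_1$ and $F_2$ have nonnegative coefficients and positive constant terms. Introduce a new unknown for each step in evaluating $F_1$ and $F_2$. This gives equations $a = 1$, $c = a + b$ and $c = ab$, with $c$ new, and a final equality of two distinct unknowns. The parameter enters through one equation $c = da$, where $a = 1$.

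Now replace $a = 1$ by the equations $c' = (1 + a)b'$ and $c' = 2b'$, and replace $c = ab$ by $c' = (1 + a)b$ and $c' = b + c$, using new primed unknowns each time.
\end{proof}

The idea of the construction is as follows. In an irreducible binomial quotient, certain variables $z$ will be forced to act as powers $r^\ell$ of other variables. If $r$ acts as $s$ on one ideal and as $s'^{\,1+a}$ on another, then $z$ acts as $s^\ell$ on the first and as $s'^{\,(1+a)\ell}$ on the second. A triangle of such comparisons expresses a product equation.

\begin{defn}\label{d:data}
Let $\Sigma$ be a system. Form a graph with a vertex $0$ and, for each product equation $a_k = (1 + a_i)a_j$, two new vertices $v_1, v_2$ and three edges
$$e_1 = \{0,v_1\}, \qquad e_2 = \{v_1,v_2\}, \qquad e_3 = \{v_2,0\}.$$
Let $S$ be the polynomial ring over $\kk$ in the following variables, and let $\mm$ be the ideal they generate.
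\begin{enumerate}
\item
The \emph{free variables} are $s_v$ for each vertex $v$, with \emph{support} $\{v\}$, and $r_e$ for each edge $e$, with support $e$.

\item
The \emph{bound variables} are $z_1, \ldots, z_n$, with support $\{0\}$; a variable $z_e$ for each edge $e$, with support $e$; and a variable $z_b$ for each balance $b = (v; A, A')$, with support $\{v\}$. Here the \emph{balances} are the triples $(0; z^\alpha, z^\beta)$, one for each linear equation, together with
$$(0; z_j, z_{e_1}), \quad (v_1; z_{e_1}, z_{e_2}), \quad (v_2; z_{e_2}, z_{e_3}), \quad (0; z_{e_3}, z_k)$$
for each product equation.

\item
The \emph{auxiliary variables} are $u_0$ and one variable $u_z$ for each bound variable $z$.
\end{enumerate}
Free and bound variables are called \emph{main}. For $v \in e$ put $\omega_{v,e} = s_v$, except that $\omega_{0,e_3} = s_0z_i$ in the triangle of the equation $a_k = (1 + a_i)a_j$. Finally, put $f = u_0^2$.
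\end{defn}

\begin{defn}\label{d:ideal}
The ideal $I_\Sigma \subset S$ is generated by
\begin{enumerate}
\item[(R1)]
$s_vy$, for each vertex $v$ and main variable $y$ with $v \notin \supp y$;

\item[(R2)]
$s_v(r_e - \omega_{v,e})$, for each edge $e$ and $v \in e$;

\item[(R3)]
$s_vz_bA^2 - f$ and $s_vz_bA'^{\,2} - f$, for each balance $b = (v; A, A')$;

\item[(R4)]
$uu' - f$ for all auxiliary $u, u'$, not necessarily distinct, and $u_zz - f$ for all bound~$z$;

\item[(R5)]
$u_0^3$, and all products of an auxiliary and a main variable other than the $u_zz$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:onecomponent}
We have $\mm f \subset I_\Sigma$. The ideal $I_\Sigma$ has a binomial irreducible decomposition if and only if some irreducible binomial ideal contains $I_\Sigma$ but not $f$.
\end{prop}

\begin{proof}
Write $I = I_\Sigma$. Modulo $I$, each main variable kills $u_0$, and $uf = u_0(uu_0) = u_0^3 = 0$ for auxiliary $u$. So $\mm f \subset I$.

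Let $\Phi$ be the set of monomials occurring in (R3) and (R4). No element of $\Phi$ properly divides another, and none is divisible by a monomial occurring in (R1), (R2) or (R5). The linear functional that sums the coefficients of the monomials in $\Phi$ therefore vanishes on every monomial multiple of every generator of $I$. Hence $f \notin I$, and every decomposition of $I$ has a component that omits $f$.

Conversely, suppose $L \supset I$ omits $f$. Since $(I + \<f\>)/I$ is one-dimensional, we have $I = L \cap (I + \<f\>)$. It remains to show that $I + \<f\>$ always has a binomial irreducible decomposition.

Let $S_0$ be the polynomial ring in the main variables. For a vertex $v$, let $J_v \subset S_0$ be generated by the main variables whose support omits $v$, the binomials $r_e - \omega_{v,e}$ for $e \ni v$, and the monomials $z_bA^2$ and $z_bA'^{\,2}$ for the balances at $v$. The first two kinds of generators eliminate variables. They identify $S_0/J_v$ with a polynomial ring in $s_v$ and some bound variables, modulo a monomial ideal whose generators do not involve $s_v$. So $s_v$ is a nonzerodivisor modulo $J_v$, and a monomial irreducible decomposition pulls back to a binomial irreducible decomposition of $J_v$. We claim that
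$$I_0 := \textstyle\sum_v s_vJ_v = \<s_v : v \text{ a vertex}\> \cap \bigcap_v J_v.$$
The containment $\subset$ holds because $s_{v'} \in J_v$ for $v' \ne v$. For the same reason, if $\sum_v s_vg_v$ lies in every $J_v$, then $s_vg_v \in J_v$ and thus $g_v \in J_v$. This proves the claim, so $I_0$ has a binomial irreducible decomposition.

Let $\mathfrak u$ be the ideal generated by the auxiliary variables. Since $I_0 \subset \mm^2$,
$$I + \<f\> = I_0S + \mathfrak u\mm = (I_0S + \mathfrak u) \cap \mm^2.$$
Both $I_0S + \mathfrak u$ and the monomial ideal $\mm^2$ have binomial irreducible decompositions.
\end{proof}

\section{Undecidability of binomial irreducible decomposition}\label{s:undecidable}

We now show that the component in Proposition~\ref{p:onecomponent} exists exactly when $\Sigma$ is solvable. We use two standard facts \cite[Chapter~21]{Eis}. An $\mm$-primary ideal $L$ is irreducible if and only if $Y = S/L$ has one-dimensional socle, that is, $Y$ is Gorenstein. In that case, $\ann(\ann(J)) = J$ for every ideal $J \subset Y$.

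\begin{prop}\label{p:sound}
If an irreducible binomial ideal $L$ contains $I_\Sigma$ but not $f$, then $\Sigma$ is solvable.
\end{prop}

\begin{proof}
Since $L$ is primary and $\mm f \subset L$, the ring $Y = S/L$ is Artinian, local and Gorenstein, with socle $\kk f$.

\smallskip
\emph{Step 1: if $y \notin L$ is a main variable, then the maximal ideal of $S/(L : y)$ is generated by the free and auxiliary variables.}

In $Y$, the element $u_0$ kills $yY$, while $u_0u = f \ne 0$ for every auxiliary $u$. So no auxiliary variable lies in $yY$. The auxiliary variables are pairwise nonproportional, because a bound variable $z$ kills all of them except $u_z$. As $L$ is binomial and $yY$ is spanned by monomials, Lemma~\ref{l:independent} shows that
$$\delta = \textstyle\sum_z \lambda_z(u_z - u_0) \notin yY$$
for every nonzero vector $(\lambda_z)$ of scalars indexed by the bound variables.

For $g \in \mm$, let $g_z$ be the coefficient of the monomial $z$ in $g$. Relations (R4) and (R5), together with $\mm f \subset L$, give $g\delta = (\sum_z \lambda_zg_z)f$ in $Y$. Since $\delta \notin yY = \ann(\ann(y))$, some $g \in (L : y) \subset \mm$ has $\sum_z \lambda_zg_z \ne 0$. This holds for every nonzero $(\lambda_z)$, so the linear map $g \mapsto (g_z)$ is surjective on $(L : y)$. Thus, modulo $(L : y) + \mm^2$, each bound variable is a linear form in the free and auxiliary variables. Nakayama's lemma completes the step.

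\smallskip
\emph{Step 2: orders of vanishing at a vertex.}

Every vertex $v$ carries a balance, so $s_v \notin L$ by (R3). In $Y_v = S/(L : s_v)$, the auxiliary variables vanish, as do the main variables whose support omits $v$. Moreover, $r_e = \omega_{v,e}$ is a multiple of $s_v$ for $e \ni v$. By Step~1, the maximal ideal of $Y_v$ is generated by $s_v$, so $Y_v$ is a truncated polynomial ring in $s_v$. Let $h_v(g)$ denote the $s_v$-adic order of a nonzero element $g \in Y_v$. It is positive on $\mm$, and $h_v(gg') = h_v(g) + h_v(g')$ whenever $gg' \ne 0$. For a balance $b = (v; A, A')$, relation (R3) gives $z_bA^2 = z_bA'^{\,2} \ne 0$ in $Y_v$. Therefore
\begin{equation}\label{eq:balance}
h_v(A) = h_v(A').
\end{equation}

\smallskip
\emph{Step 3: comparing the two ends of an edge.}

The variable $z_e$ occurs in a balance at each end of $e$, so $z_e^2 \ne 0$ in $Y_v$ for both $v \in e$. By Step~1, the ideal $z_eY$ is spanned over $\kk$ by the products $\nu z_e$, where $\nu$ is a monomial in the free and auxiliary variables. Lemma~\ref{l:independent} then shows that $z_e^2 = \lambda\nu z_e$ in $Y$ for a single such $\nu$ and some $\lambda \in \kk^*$. The monomial $\nu$ is nonzero in $Y_v$ for both $v \in e$, and $r_e$ is the only free or auxiliary variable that can be nonzero in both rings. So $\nu = r_e^{\ell_e}$ for some $\ell_e$, which is positive because $h_v(z_e) > 0$. It follows that $\omega_{v,e} \ne 0$ in $Y_v$ and
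\begin{equation}\label{eq:edge}
h_v(z_e) = \ell_e\, h_v(\omega_{v,e}) \quad \text{for both } v \in e.
\end{equation}

\smallskip
\emph{Step 4: the solution.}

Each of $z_1, \ldots, z_n$ occurs in a balance at $0$ or divides some $\omega_{0,e}$, so it is nonzero in $Y_0$. Put $a_i = h_0(z_i) \ge 1$. The linear equations hold by~\eqref{eq:balance}. For a product equation, applying \eqref{eq:balance} and~\eqref{eq:edge} to its four balances gives
$$a_j = \ell_{e_1}, \qquad \ell_{e_1} = \ell_{e_2}, \qquad \ell_{e_2} = \ell_{e_3}, \qquad \ell_{e_3}(1 + a_i) = a_k.$$
Hence $a_k = (1 + a_i)a_j$.
\end{proof}

For the converse we use a connected sum of Gorenstein rings, a standard construction studied in \cite{AAM}, and we choose generators in which its defining ideal is binomial.

\begin{prop}\label{p:complete}
If $\Sigma$ is solvable, then some irreducible binomial ideal contains $I_\Sigma$ but not $f$.
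\end{prop}

\begin{proof}
Take a solution $(a_1, \ldots, a_n)$, and put $\ell_e = a_j$ for the three edges $e$ of each equation $a_k = (1 + a_i)a_j$. For main $y$ and $v \in \supp y$, define positive integers $h_v(y)$, extended additively to monomials, by
$$h_v(s_v) = 1, \quad h_0(z_i) = a_i, \quad h_v(r_e) = h_v(\omega_{v,e}), \quad h_v(z_e) = \ell_eh_v(r_e),$$
and $h_v(z_b) = H - 1 - 2h_v(A)$ for each balance $b = (v; A, A')$. Here $H$ is one integer, large enough that all $h_v(z_b)$ are positive. The equations of $\Sigma$ say that $h_v(A) = h_v(A')$ for every balance.

\smallskip
\emph{The ring.}
Form the fiber product over $\kk$ of the local algebras
$$\kk[\sigma_v]/\<\sigma_v^{H+1}\>, \qquad \kk[\tau_e]/\<\tau_e^{H+2}\>, \qquad \kk[\eta]/\<\eta^3\>, \qquad \kk[\delta_z,\zeta_z]/\<\delta_z^2, \zeta_z^2\>,$$
where $v$, $e$ and $z$ range over the vertices, edges and bound variables. Generators from different factors thus multiply to zero. Let $Y$ be the quotient that identifies all of the socle elements $\sigma_v^H$, $\tau_e^{H+1}$, $\eta^2$ and $\delta_z\zeta_z$ with a single element $\varphi$. It has the basis
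$$1, \quad \sigma_v^i \ (0 < i < H), \quad \tau_e^i \ (0 < i \le H), \quad \eta, \quad \delta_z, \quad \zeta_z, \quad \varphi.$$
In this basis, the pairing that takes the coefficient of $\varphi$ in a product is a permutation matrix. So the socle of $Y$ is $\kk\varphi$.

\smallskip
\emph{The map.}
Put $\rho_e = \tau_e + \sum_{v \in e} \sigma_v^{h_v(r_e)}$. For bound $z$, put $\nu_z = \rho_e^{\ell_e}$ if $z = z_e$, and $\nu_z = \sigma_v^{h_v(z)}$ if $\supp z = \{v\}$. Define $\psi : S \to Y$ by
$$s_v \mapsto \sigma_v, \qquad r_e \mapsto \rho_e, \qquad z \mapsto \nu_z + \zeta_z, \qquad u_0 \mapsto \eta, \qquad u_z \mapsto \eta + \delta_z.$$
This map is surjective, so $\ker\psi$ is irreducible, and $\psi(f) = \varphi \ne 0$. For main $y$, the product $\sigma_v\psi(y)$ equals $\sigma_v^{1 + h_v(y)}$ if $v \in \supp y$ and is zero otherwise. Hence $\psi$ kills (R1), (R2) and (R3). It kills (R4) and (R5) because the only nonzero products of $\eta$ or $\delta_z$ with a generator of $Y$ are $\eta^2 = \delta_z\zeta_z = \varphi$.

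\smallskip
\emph{The kernel is binomial.}
For $i \ge 1$ we have $\rho_e^i = \tau_e^i + \sum_{v \in e} \sigma_v^{ih_v(r_e)}$, and in particular $\rho_e^{H+1} = \varphi$. A triangular change of basis shows that
$$\cB = \{1, \varphi\} \cup \{\sigma_v^i : 0 < i < H\} \cup \{\rho_e^i : 0 < i \le H\} \cup \{\psi(z)\} \cup \{\psi(u)\}$$
is a basis of $Y$, where $z$ and $u$ range over the bound and auxiliary variables. We check that $\cB \cup \{0\}$ is closed under multiplication.

Let $\cB_0 \subset \cB \cup \{0\}$ be the set of all positive powers of the $\sigma_v$ and $\rho_e$; it contains $0$, $\varphi$ and each $\nu_z$. The product of a positive power of $\sigma_v$ with an element of $\cB_0$ is zero or a power of $\sigma_v$. Distinct edges $e, e'$ share at most one vertex, so $\rho_e^i\rho_{e'}^j$ is also zero or a power of a single $\sigma_v$ when $i, j \ge 1$. Thus $\cB_0$ is closed under multiplication. Next, $\psi(z)\beta = \nu_z\beta$ for $\beta \in \cB_0$, and $\psi(z)\psi(z') = \nu_z\nu_{z'}$; these products lie in $\cB_0$. Lastly, the product of $\psi(u)$ with any element of $\cB \setminus \{1\}$ is $0$ or $\varphi$.

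It follows that $\psi$ sends every monomial in the variables into $\cB \cup \{0\}$. Since $\cB$ is linearly independent, $\ker\psi$ is spanned by monomials and differences of monomials.
\end{proof}

\begin{thm}\label{t:diophantine}
Over any field, the ideal $I_\Sigma$ has a binomial irreducible decomposition if and only if $\Sigma$ has a solution in positive integers.
\end{thm}

\begin{proof}
Combine Propositions~\ref{p:onecomponent}, \ref{p:sound} and~\ref{p:complete}.
\end{proof}

\begin{cor}\label{c:undecidable}
There is an integer $m$ with the following property. For every field $\kk$, no algorithm decides, given a finite list of monomials and differences of monomials in $m$ variables, whether the ideal they generate in $\kk[x_1, \ldots, x_m]$ has a binomial irreducible decomposition.
\end{cor}

\begin{proof}
Apply Lemma~\ref{l:dprm} to a computably enumerable set $D$ that is not computable. The ideals $I_{\Sigma_d}$ lie in one polynomial ring, and their generators differ only in one exponent, which equals $2d$. By Theorem~\ref{t:diophantine}, $I_{\Sigma_d}$ has a binomial irreducible decomposition if and only if $d \in D$.
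\end{proof}

\begin{remark}\label{r:limits}
In Proposition~\ref{p:sound} we have $a_i < \dim_\kk S/L$ for all $i$. So for $d \in D$, the least colength of a component that omits $f$ is not bounded by any computable function of $d$. We have made no attempt to minimize $m$, and the ideals $I_\Sigma$ are not homogeneous. This leaves the following cases open.
\end{remark}

\begin{prob}\label{pr:open}
Is the existence of a binomial irreducible decomposition decidable for homogeneous binomial ideals, or for binomial ideals in two variables?
\end{prob}

\end{document}
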